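\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title[Singular lines and sharp size estimates]{Singular lines and sharp size estimates for singular solutions to the Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a convex solution to $\det D^2u\ge 1$ in a ball of $\R^n$. We show that the lines containing a segment on which $u$ is affine form a set of zero $\HH^{n-2}$ measure in the space of lines. The dimension is optimal, and it follows that $u$ is strictly convex on every translate of almost every $2$-plane. For each $k<n/2$ we also determine exactly how large the union of the $k$-dimensional singularities can be, both in terms of the volume of its neighborhoods and in terms of Hausdorff measures.
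\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the flat pieces in the graph of an Alexandrov solution to
\begin{equation}\label{MA}
\det D^2u\ge 1\quad\text{in }B_1\subset\R^n,\qquad n\ge2 .
\end{equation}
By a \emph{singularity} of $u$ we mean a convex set of positive dimension on which $u$ is affine. Let $\Sigma_k$ be the union of the singularities of dimension at least $k$. Mooney \cite{M1} proved that the set $\Sigma\subset\Sigma_1$ where $u$ is not strictly convex satisfies $\HH^{n-1}(\Sigma)=0$.

We show that the family of lines which sweeps out this set is itself small. The lines in $\R^n$ form a manifold of dimension $2n-2$, on which we fix a Riemannian metric. Let $\LL$ be the set of lines that contain a singularity.

\begin{thm}\label{Lines}
If $u$ is an Alexandrov solution to \eqref{MA}, then
$$\HH^{n-2}(\LL)=0 .$$
\end{thm}

Taking the union of the lines gives Mooney's theorem. Theorem \ref{Lines} also contains Caffarelli's result \cite{C} that singularities have dimension $k<n/2$, because the lines in a $k$-plane form a family of dimension $2k-2$. For $n\ge3$ the exponent $n-2$ cannot be lowered, since $\Sigma$ can have dimension $n-1$ \cite{M2}. Unlike a bound on the size of $\Sigma$, the theorem controls the directions of the singular segments. It yields the following extension of the strict convexity of solutions in two dimensions.

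\begin{cor}\label{Planes}
If $u$ solves \eqref{MA}, then for almost every two-dimensional subspace $V\subset\R^n$, the restriction of $u$ to \emph{every} translate of $V$ is strictly convex.
\end{cor}

We next turn to the sets $\Sigma_k$, for which the following was known. The estimate $\HH^{n-k}(\Sigma_k)=0$ is stated in \cite[Remark 3.4]{M1}. Hu \cite{Hu} gave a detailed proof and an extension to convex solutions of Hessian equations. For $k=1$, and assuming also an upper bound on $\det D^2u$, Mooney \cite{M2} showed that $\Sigma$ is null for the gauge $r^{n-1}|\log r|^{\eta}$ with a small $\eta(n)>0$. He also constructed an example with positive measure for the gauge $r^{n-1}|\log r|^{15}$.

We find the exact answer for every $k$, with no upper bound on $\det D^2u$. To estimate neighborhoods one has to fix the size of the singularities. Let $\FF_k^\ell$ be the family of compact singularities $F\subset\overline B_{1/2}$ that contain a $k$-dimensional disc of radius $\ell>0$, and let $\Sigma_k^\ell$ be their union.

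\begin{thm}\label{Tubes}
Let $1\le k<n/2$.
\begin{enumerate}
\item If $u$ solves \eqref{MA} and $|u|\le\Lambda$, then there is a nondecreasing function $\omega$ on $(0,1/2]$ such that
$$|\Sigma_k^\ell+B_r|\le r^k\omega(r),\qquad \int_0^{1/2}\omega(r)\,|\log r|^k\,\frac{dr}{r}\le C(n,\Lambda,\ell).$$
\item Conversely, for every nondecreasing $\omega\ge0$ for which this integral is finite, there is a bounded solution to $\det D^2u=1$ in $B_1$ with $|\Sigma_k^{1/8}+B_r|\ge r^k\omega(r)$ for all small $r$.
\end{enumerate}
\end{thm}

In particular,
$$|\Sigma_k^\ell+B_r|=o\left(\frac{r^k}{|\log r|^{k+1}}\right),\qquad \operatorname{dist}(\cdot,\Sigma_k^\ell)^{-k}\in L\log^kL(B_1),$$
and neither power of the logarithm can be improved.

Hausdorff measures obey a different criterion. We write $\HH^\phi$ for the measure obtained by assigning the cost $\phi(r)$ to a ball of radius $r$.

\begin{thm}\label{Gauge}
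Let $1\le k<n/2$, let $\omega>0$ be nondecreasing on $(0,1]$, and let $\phi(r)=r^{n-k}/\omega(r)$. If
\begin{equation}\label{Test}
\int_0^1\omega(r)^{\frac1{k+1}}\,\frac{dr}{r}=\infty,
\end{equation}
then $\HH^\phi(\Sigma_k)=0$ for every solution to \eqref{MA}. Otherwise there is a solution to $\det D^2u=1$ in $B_1$ with $\HH^\phi(\Sigma_k)>0$.
\end{thm}

For example, take $k=1$ and $\omega=|\log r|^{-2}(\log|\log r|)^{-\beta}$ near $0$. Then examples exist in Theorem \ref{Tubes} exactly when $\beta>1$, and in Theorem \ref{Gauge} exactly when $\beta>2$.

Our proofs use several earlier ideas. From \cite{M1} we take the idea of paying for a cover with the Monge-Amp\`ere mass of $u+\frac12|x|^2$, and the scheme for producing examples from a barrier and a Dirichlet problem. The observation that slopes near a singular point must drop by a definite amount between dyadic heights appears in \cite[Section 4]{M2}; Lemma \ref{Dini} is a sharp $k$-dimensional form of it. Theorem \ref{Lines} is in the spirit of the theorem of Ewald, Larman and Rogers \cite{ELR} on the directions of segments in the boundary of a convex body. That theorem does not restrict the directions in $\R^n$ along which a convex function is affine, as $|x|$ shows. Our covering sets are variants of the Macbeath regions used in \cite{ELR,BL}, and the duality between such regions and their polars is exploited in \cite{AAFM}. Sections of the Legendre transform and their polar ellipsoids were recently used in \cite{CLLLW} to bound singular sets in optimal transport.

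Section \ref{Prelims} contains a covering lemma for arbitrary convex functions. We prove Theorem \ref{Lines} in Section \ref{PfLines}, and the upper bounds in Theorems \ref{Tubes} and \ref{Gauge} in Section \ref{PfTubes}. The examples are in Section \ref{Examples}.

One question is left open. We obtain a logarithmic improvement of Theorem \ref{Lines} (Theorem \ref{LinesQuant}), but we do not determine the optimal logarithmic factor in the space of lines.

\section{Preliminaries}\label{Prelims}

The Monge-Amp\`ere measure of a convex function $w$ is $Mw(A)=|\partial w(A)|$, and \eqref{MA} means that $Mu\ge dx$. A convex function is twice differentiable almost everywhere. Its pointwise Hessian $D^2w$ is the density of the absolutely continuous part of its distributional Hessian \cite[Section 6.4]{EG}, and $\det D^2w$ is the density of the absolutely continuous part of $Mw$ \cite[Lemma 2.3]{TW}. We use John's lemma in the following form: a convex body $K\subset\R^n$ satisfies $b+E\subset K\subset b+nE$ for some point $b$ and some ellipsoid $E$ centered at $0$.

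Until Section \ref{Examples} we assume that $u$ solves \eqref{MA} and $|u|\le\Lambda$, and we fix $k$ and $\ell$. The constants $c,C>0$ depend only on $n,\Lambda,\ell$, and $A\approx A'$ means $cA\le A'\le CA$. For the statements about null sets it suffices to consider the singularities in $\FF_k^\ell$. Indeed, we can apply the result to the countably many rescalings $\rho^{-2}u(a+\rho x)$ with $a,\rho$ rational and $\overline B_\rho(a)\subset B_1$, and to all rational $\ell$. Condition \eqref{Test} is unaffected by these rescalings.

Let $u^*(p)=\sup_{y\in B_1}(p\cdot y-u(y))$. This function is $1$-Lipschitz and $|u^*(p)-|p||\le\Lambda$. Hence
\begin{equation}\label{Coercive}
u^*(p)-y\cdot p\to\infty\ \text{ as }|p|\to\infty\quad\text{if and only if}\quad y\in B_1 .
\end{equation}
For $x\in B_1$ and $h>0$ set
$$D(x,p)=u(x)+u^*(p)-x\cdot p\ge0,\qquad K_h(x)=\{p: D(x,p)\le h\}.$$
The function $D(x,\cdot)$ is convex and vanishes exactly on $\partial u(x)$. The convex body $K_h(x)$ consists of the slopes $p$ such that $u(y)\ge u(x)+p\cdot(y-x)-h$ for all $y\in B_1$. Its widths define a norm
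$$\|z\|_{x,h}=\frac1h\max_{p,q\in K_h(x)}(p-q)\cdot z .$$
If $H\ge h$, then $K_H(x)$ contains $K_h(x)$, and it lies in the dilation of $K_h(x)$ by $H/h$ about any point of $\partial u(x)$. In particular,
\begin{equation}\label{Monotone}
\|\cdot\|_{x,H}\le\|\cdot\|_{x,h}\qquad\text{for }H\ge h .
\end{equation}

\begin{lem}\label{Stability}
If $\|y-x\|_{x,h}<1$, then $y\in B_1$. If $\|y-x\|_{x,h}\le1/2$, then
$$K_h(x)\subset K_{2h}(y),\qquad K_h(y)\subset K_{2h}(x),\qquad \partial u(y)\subset K_h(x).$$
In particular, $\|\cdot\|_{x,h}$ and $\|\cdot\|_{y,h}$ then agree up to a factor $2$.
\end{lem}
\begin{proof}
Let $z=y-x$, $p_0\in\partial u(x)$ and $\varphi(p)=D(x,p)-(p-p_0)\cdot z$. Since $p$ lies in $K_H(x)$ with $H=\max\{h,D(x,p)\}$, \eqref{Monotone} gives
$$|\varphi(p)-D(x,p)|\le\|z\|_{x,h}\max\{h,D(x,p)\}.$$
If $\|z\|_{x,h}<1$, then $\varphi$ is coercive, so $y\in B_1$ by \eqref{Coercive}, and $D(y,\cdot)=\varphi-\min\varphi$. If $\|z\|_{x,h}\le1/2$, then $-h/2\le\min\varphi\le0$. Thus $D(y,p)\le2h$ when $D(x,p)\le h$, and $D(y,p)\ge D(x,p)/2$ when $D(x,p)>h$. The three inclusions follow, and with \eqref{Monotone} they give the comparison of norms.
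\end{proof}

Let $b+E$ be a John ellipsoid of $K_h(x)$, with semi-axes $s_1\ge\dots\ge s_n$. We define
$$Q_h(x)=\{y:\|y-x\|_{x,h}\le1/2\},\qquad G_h(x)=Q_h(x)+b+\tfrac12E .$$
The sum in the definition of $G_h(x)$ imitates the gradient map of $u+\frac12|x|^2$. In coordinates given by the axes of $E$ we have $h^2\|z\|_{x,h}^2\approx\sum s_m^2z_m^2$, so $Q_h(x)$ is comparable to a box with sides $h/s_m$. Therefore
\begin{equation}\label{Volumes}
|Q_h(x)|\,|K_h(x)|\approx h^n,\qquad |G_h(x)|\ge c\prod_{m=1}^n\max\{s_m,h/s_m\}.
\end{equation}
By \eqref{MA} and Lemma \ref{Stability}, $|Q_h(x)|\le|\partial u(Q_h(x))|\le|K_h(x)|$. This gives the counterpart of \cite[Lemma 2.2]{M1}:
\begin{equation}\label{Growth}
|K_h(x)|\ge c(n)h^{n/2}\qquad\text{for all }x\in B_1,\ h>0 .
\end{equation}
When $|x|\le1/2$ and $h\le1$ we also have
\begin{equation}\label{Bounds}
ch\le s_m\le C,\qquad Q_h(x)\subset\overline B_{3/4},\qquad G_h(x)\subset B_C .
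\end{equation}
Indeed, $D(x,\cdot)$ is $2$-Lipschitz and $D(x,p)\ge|p|/2-2\Lambda$. Moreover, the dilation of $Q_h(x)$ by $2$ about $x$ lies in $\overline B_1$ by Lemma \ref{Stability}.

The next lemma is an engulfing property. It does not use the equation.

\begin{lem}\label{Engulf}
Let $h'\le h$. If $Q_h(x)$ meets $Q_{h'}(x')$, or if $G_h(x)$ meets $G_{h'}(x')$, then
$$\|\cdot\|_{x,h}\le40n\|\cdot\|_{x',h'}\qquad\text{and}\qquad\|x'-x\|_{x,h}\le40n .$$
\end{lem}
\begin{proof}
In the first case, apply Lemma \ref{Stability} and \eqref{Monotone} at a common point.

In the second case we have $y+p=y'+p'$ with $y\in Q_h(x)$, $y'\in Q_{h'}(x')$, $p\in b+\frac12E$ and $p'\in K_{h'}(x')$. Let $z=y'-y=p-p'$. For $q\in K_h(x)$ we have the identity
$$D(y',q)+D(y,p')=D(y,q)+D(y',p')-(q-p)\cdot z-|z|^2 .$$
By Lemma \ref{Stability}, $D(y,q)$ and $D(y',p')$ are at most $2h$. Hence
\begin{equation}\label{Swap}
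0\le D(y',q)\le4h-(q-p)\cdot z .
\end{equation}
Letting $q$ range over $p+\frac12E\subset K_h(x)$ gives $\max_{e\in E}e\cdot z\le8h$, so $\|z\|_{x,h}\le16n$. Returning to \eqref{Swap}, we get $K_h(x)\subset K_{20nh}(y')$. Therefore
$$\|\cdot\|_{x,h}\le20n\|\cdot\|_{y',20nh}\le20n\|\cdot\|_{y',h'}\le40n\|\cdot\|_{x',h'},$$
and $\|x'-x\|_{x,h}\le\frac12+16n+20n$.
\end{proof}

We now bring in the singularities. If $u$ is affine on $[x-z,x+z]$, then every $p\in K_h(x)$ satisfies $|p\cdot z-(u(x+z)-u(x))|\le h$. Thus $\|z\|_{x,h}\le2$ for all $h$.

For $F\in\FF_k^\ell$, let $x+E_F$ be a John ellipsoid of $F$ in its affine hull. We call $x$ the center of $F$, and we let $X\subset\overline B_{1/2}$ be the set of all centers. The ellipsoid $E_F$ contains a disc of radius $\ell/n$ in some $k$-dimensional subspace $T_x$. So for all $h$,
\begin{equation}\label{Flat}
\|y-x\|_{x,h}\le2n\quad\text{for }y\in F,\qquad\quad \|z\|_{x,h}\le\frac{2n}{\ell}|z|\quad\text{for }z\in T_x .
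\end{equation}
By the min-max principle,
\begin{equation}\label{Thin}
s_m\le Ch\qquad\text{for }x\in X,\ m>n-k .
\end{equation}
Set $Q_h^*(x)=\{y:\|y-x\|_{x,h}\le40n(1+2n)\}$.

\begin{lem}\label{Cover}
Let $X'\subset X$, and assign to each $x\in X'$ a height $h(x)\in\{2^{-j}:j\ge0\}$. There are countably many $x_i\in X'$ such that, with $h_i=h(x_i)$:
\begin{enumerate}
\item the sets $Q_{h_i}(x_i)$ are pairwise disjoint;
\item the sets $G_{h_i}(x_i)$ are pairwise disjoint, and so $\sum_i|G_{h_i}(x_i)|\le C$;
\item each $F\in\FF_k^\ell$ with center in $X'$ lies in one of the sets $Q^*_{h_i}(x_i)$.
\end{enumerate}
\end{lem}
\begin{proof}
Go through the heights in decreasing order. At each height, add a maximal family of points that preserves both disjointness properties. Then each $x'\in X'$ satisfies the hypothesis of Lemma \ref{Engulf} with some selected $x_i$ such that $h_i\ge h(x')$. That lemma and \eqref{Flat} give (3).
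\end{proof}

\section{Proof of Theorem \ref{Lines}}\label{PfLines}

In this section $k=1$. Let $\LL^\ell$ be the set of lines that contain a member of $\FF_1^\ell$. We write $N(A,r)$ for the least number of balls of radius $r$ that cover $A$. We prove the following quantitative statement.

\begin{thm}\label{LinesQuant}
We have
$$\int_0^1\big(r^{n-2}N(\LL^\ell,r)\big)^2\,\frac{dr}{r}\le C .$$
\end{thm}

\begin{proof}[\textbf{Proof of Theorem \ref{Lines} and Corollary \ref{Planes}}]
Theorem \ref{LinesQuant} and the monotonicity of $N$ in $r$ give $r^{n-2}N(\LL^\ell,r)\to0$. Hence $\HH^{n-2}(\LL^\ell)=0$, which proves Theorem \ref{Lines}.

It follows that the directions of the lines in $\LL$ form an $\HH^{n-2}$-null set. The two-dimensional subspaces that meet a given spherical cap of radius $r$ have measure at most $Cr^{n-2}$. So almost every such subspace contains none of these directions.
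\end{proof}

The idea of the proof of Theorem \ref{LinesQuant} is to count pairs of points in a common singularity. With $r=\sqrt h$, the set $Q_h^*(x)\times Q_h^*(x)$ is covered by $C\nu_h(x)$ balls of radius $r$, where
$$\nu_h(x)=\prod_{m=1}^n\max\{1,h/s_m^2\}.$$
We bound $\nu_h(x)$ in two ways. The first bound is immediate from \eqref{Volumes}:
\begin{equation}\label{First}
\nu_h(x)|K_h(x)|\le C|G_h(x)| .
\end{equation}
The second uses the equation, and it is summable over dyadic heights. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $D^2u$.

\begin{lem}\label{Second}
For $x\in X$ and $h\le1$,
$$\nu_h(x)|Q_h(x)|\le C\int_{Q_h(x)\cap\{\lambda_n\le Ch\}}\frac{\lambda_n}{h}\det(I+D^2u).$$
\end{lem}

\begin{proof}[\textbf{Proof of Theorem \ref{LinesQuant}}]
Let $r=2^{-j}$, and apply Lemma \ref{Cover} to $X$ with the constant height $h=r^2$. Write $\nu_i,K_i,Q_i$ for the objects attached to $x_i$, and let $N_j=\sum_i\nu_i$. By \eqref{Volumes}, Cauchy--Schwarz, \eqref{First} and Lemma \ref{Second},
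\begin{align*}
(r^nN_j)^2&\le C\Big(\sum_i\nu_i|K_i|\Big)\Big(\sum_i\nu_i|Q_i|\Big)\\
&\le C\int_{B_{3/4}\cap\{\lambda_n\le C4^{-j}\}}4^j\lambda_n\det(I+D^2u).
\end{align*}
The sum of $4^j\lambda_n$ over those $j$ with $4^j\lambda_n\le C$ is bounded. The integral of $\det(I+D^2u)$ over $B_{3/4}$ is at most $M(u+\frac12|x|^2)(B_{3/4})\le C$. Hence
\begin{equation}\label{SquareSum}
\sum_j(2^{-jn}N_j)^2\le C .
\end{equation}

Now take a maximal $r$-separated subset of $\LL^\ell$. On each of its lines choose a singular segment of length $2\ell$ in $\overline B_{1/2}$. Choose also $cr^{-2}$ pairs $(a,a')$ that are $r$-separated in $\R^{2n}$, with $a$ in the first quarter of the segment and $a'$ in the last. The line through $a$ and $a'$ is a Lipschitz function of the pair when $|a-a'|\ge\ell$. So the pairs from all the lines together are $cr$-separated. They lie in $\bigcup_iQ_h^*(x_i)\times Q_h^*(x_i)$, and therefore $r^{-2}N(\LL^\ell,r)\le CN_j$. The theorem follows from \eqref{SquareSum}.
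\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{Second}}]
Use the axes of $E$ as coordinates, and let $R\subset Q_h(x)$ be a box with sides $ch/s_m$. Since $\partial u(R)\subset K_h(x)$, the slope of $u$ increases by at most $2ns_m$ along any segment in $R$ parallel to the $m$th axis. Thus the average of $u_{mm}$ over $R$ is at most $Cs_m^2/h$.

By Chebyshev's inequality, $\sum_mhu_{mm}/s_m^2\le C$ on a set $R'\subset R$ with $|R'|\ge c|Q_h(x)|$. On $R'$ we then have $D^2u\le Ch^{-1}\operatorname{diag}(s_1^2,\dots,s_n^2)$, so $\lambda_m\le Cs_m^2/h$. In particular $\lambda_n\le Ch$ by \eqref{Thin}. Since $\det D^2u\ge1$, almost everywhere on $R'$ we get
$$\det(I+D^2u)\ge\prod_{m=1}^n\Big(1+\frac1{\lambda_m}\Big)\ge\frac{c}{\lambda_n}\prod_{m<n}\max\{1,h/s_m^2\}\ge\frac{ch}{\lambda_n}\,\nu_h(x).$$
The last step uses $s_n\ge ch$. Multiply by $\lambda_n/h$ and integrate over $R'$.
\end{proof}

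\section{Upper bounds in Theorems \ref{Tubes} and \ref{Gauge}}\label{PfTubes}

Fix $1\le k<n/2$. For $|x|\le1/2$ and $h=2^{-j}$, let $V_j(x)$ be the largest $k$-dimensional volume of an orthogonal projection of $K_h(x)$ onto a $k$-plane. Thus $V_j(x)\approx s_1\cdots s_k$. Set
$$\delta_j(x)=\frac{h^{n/2}}{|K_h(x)|},\qquad\gamma_j(x)=\big(\delta_j(x)^2V_j(x)\big)^{\frac1{k+1}} .$$
By \eqref{Growth}, $\delta_j\le C$.

The critical behavior at a $k$-dimensional singularity is that $K_h(x)$ has $k$ axes of order $1$, $n-2k$ axes of order $\sqrt h$, and $k$ axes of order $h$. In that case $\gamma_j\approx1$. The first lemma says that this happens at few heights.

\begin{lem}\label{Dini}
For every $|x|\le1/2$ we have $\sum_{j\ge0}\gamma_j(x)\le C$.
\end{lem}

The second lemma shows that $\gamma_j$ controls the ratio
$$\theta_j(x,r)=\frac{|Q_h^*(x)+B_r|}{r^k\,|G_h(x)|},\qquad h=2^{-j}.$$

\begin{lem}\label{Cost}
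Let $x\in X$ and $r^2\le h=2^{-j}\le r$. Then
\begin{equation}\label{CostA}
\theta_j(x,r)\le C\Big(\gamma_j(x)^{k+1}+\frac hr+\frac r{\sqrt h}\Big).
\end{equation}
If also $rs_k\ge h$, then for $k<m\le n-k$,
\begin{equation}\label{CostB}
\theta_j(x,r)\le C\frac r{\sqrt h}+C\min\Big\{\frac{s_m}{\sqrt h},\frac{\sqrt h}{s_m}\Big\}.
\end{equation}
\end{lem}

For small $r$ let $L=\log_2(1/r)$, and let $I(r)$ be the set of integers in $[\frac54L,\frac74L]$. By \eqref{CostA},
\begin{equation}\label{CostC}
\theta_j(x,r)\le C\big(\gamma_j(x)^{k+1}+r^{1/8}\big)\qquad\text{for }j\in I(r).
\end{equation}
Lemma \ref{Dini} then provides $j\in I(r)$ with $\theta_j(x,r)\le CL^{-k-1}$. Together with Lemma \ref{Cover}, this already gives $|\Sigma_k^\ell+B_r|\le Cr^kL^{-k-1}$. To sum over different $r$ we need a more careful choice of height, which the third lemma supplies.

\begin{lem}\label{Choice}
For $x\in X$ and $r<c$ there is $j\in I(r)$ such that
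$$L^{k+1}\theta_j(x,r)\le\frac CL+C\sum_{j'\in I(r)}\gamma_{j'}(x')$$
for every $x'\in X$ with $|x'-x|\le\ell/(8n)$ and $\|x'-x\|_{x,2^{-j}}\le40n$.
\end{lem}

\begin{proof}[\textbf{Proof of the first part of Theorem \ref{Gauge}}]
Let $r_j=2^{-2j/3}$. By Lemmas \ref{Dini} and \ref{Cost}, the series $\sum_j\theta_j(x,r_j)^{1/(k+1)}$ converges for each $x\in X$. By \eqref{Test}, the series $\sum_j\omega(r_j)^{1/(k+1)}$ diverges. So for any $\epsilon>0$ we can choose $j=j(x)$ with
$$r_j<\epsilon,\qquad\theta_j(x,r_j)\le\epsilon\,\omega(r_j).$$
With $h=2^{-j}$, the set $Q_h^*(x)$ is covered by $Cr_j^{-n}|Q_h^*(x)+B_{r_j}|$ balls of radius $r_j$. Their total cost is at most $C\epsilon|G_h(x)|$. By Lemma \ref{Cover}, $\Sigma_k^\ell$ has a cover by balls of radius less than $\epsilon$ with total cost at most $C\epsilon$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Tubes}(1)}]
Split $X$ into at most $C$ sets of diameter at most $\ell/(8n)$. Let $X'$ be one of them, and let $\Sigma'$ be the union of the members of $\FF_k^\ell$ centered in $X'$. For each large integer $a$ take any radius $r_a$ with $L_a=\log_2(1/r_a)\in[2^a,2^{a+1})$. We claim that
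\begin{equation}\label{BlockSum}
\sum_aL_a^{k+1}r_a^{-k}|\Sigma'+B_{r_a}|\le C .
\end{equation}
It suffices to sum over finitely many $a$ of the same parity. The sets $I(r_a)$ are then disjoint and increase with $a$.

For each $a$, apply Lemma \ref{Cover} to $X'$ with the heights given by Lemma \ref{Choice} for $r=r_a$. We obtain disjoint sets $G_{a,i}$ and corresponding ratios $\theta_{a,i}$. The left side of \eqref{BlockSum} is at most
$$\int_{B_C}\sum_a\sum_iL_a^{k+1}\theta_{a,i}\,\chi_{G_{a,i}}(\zeta)\,d\zeta .$$
Fix $\zeta$. For each $a$, at most one $G_{a,i}$ contains $\zeta$. Among the sets containing $\zeta$, let $G_{h'}(x')$ be the one with the smallest height. By Lemma \ref{Engulf}, each set $G_h(x)$ containing $\zeta$ satisfies $\|x'-x\|_{x,h}\le40n$. So Lemma \ref{Choice} applies to all of them with the same point $x'$. The integrand is therefore at most
$$C\sum_aL_a^{-1}+C\sum_j\gamma_j(x')\le C$$
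by Lemma \ref{Dini}. This proves \eqref{BlockSum}.

Let $\omega_a$ be the supremum of $r^{-k}|\Sigma_k^\ell+B_r|$ over $2^a\le\log_2(1/r)<2^{a+1}$. For bounded $a$ we trivially have $\omega_a\le C$, so \eqref{BlockSum} gives $\sum_{a\ge0}2^{a(k+1)}\omega_a\le C$. The nondecreasing function $\omega(r)=\sup_{\rho\le r}\rho^{-k}|\Sigma_k^\ell+B_\rho|$ then satisfies
$$\int_0^{1/2}\omega(r)|\log r|^k\frac{dr}r\le C\sum_{a\ge0}2^{a(k+1)}\sum_{a'\ge a}\omega_{a'}\le C.\qedhere$$
\end{proof}

It remains to prove the three lemmas.

\begin{proof}[\textbf{Proof of Lemma \ref{Dini}}]
Write $K_j=K_{2^{-j}}(x)$. The numbers $V_j$ are nonincreasing and $V_0\le C$. We show that
\begin{equation}\label{OneGroup}
\sum_{j=j_1}^{j_2}\delta_j^{\frac2{k+1}}\le C\qquad\text{whenever }V_{j_2}\ge\tfrac12V_{j_1}.
\end{equation}
The lemma follows by grouping the indices according to the dyadic size of $V_j$ and summing a geometric series.

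Take a projection that realizes $V_{j_2}$, and compose it with an affine map that normalizes the image of $K_{j_1}$. This gives an affine surjection $\pi:\R^n\to\R^k$ with
$$\pi K_j\subset\overline B_1,\qquad|\pi K_j|\ge c\qquad\text{for }j_1\le j\le j_2 .$$
Let $R_j=\max_{K_j}|\pi|$. Fix $j\in[j_1,j_2]$, and set $h=2^{-j-1}$ and $\epsilon=R_j-R_{j+1}$. We have $\epsilon>0$ because $K_{j+1}$ lies in the interior of $K_j$. Choose $p_0\in K_{j+1}$ with $\pi p_0=R_{j+1}e$ and $|e|=1$. Define
$$l(p)=\frac{5h}4+\frac{h}{2\epsilon}\,(e\cdot\pi p-R_{j+1}),\qquad Z=\{p:D(x,p)\le l(p)\}.$$

The convex set $Z$ contains $p_0$. It does not meet $\partial K_j$, where $D(x,\cdot)=2h$ and $l\le7h/4$. Hence $Z\subset K_j$. In particular $D(x,\cdot)-l$ is coercive, so by \eqref{Coercive} it has the form $D(y,\cdot)-H$ with $y\in B_1$. Evaluating at $p_0$ gives $H\ge h/4$. Thus $Z=K_H(y)$, and $|Z|\ge ch^{n/2}$ by \eqref{Growth}.

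On the other hand $l\ge0$ on $Z$, so $\pi Z$ lies in the cap
$$\{q\in\R^k:|q|\le R_j,\ e\cdot q\ge R_j-4\epsilon\}.$$
This cap has volume at most $C\epsilon^{(k+1)/2}$. We also have $|Z|/|K_j|\le C|\pi Z|/|\pi K_j|$. Indeed, both ratios are affine invariant, so by John's lemma we may assume that $B_1\subset K_j\subset \overline B_n$ and that $\pi$ is an orthogonal projection, in which case the inequality is clear. We conclude that
$$\delta_j\le C(R_j-R_{j+1})^{\frac{k+1}2},$$
and \eqref{OneGroup} follows by telescoping.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{Cost}}]
Let $t_m=s_m/\sqrt h$, $\eta=r/\sqrt h\le1$ and
$$f(t)=\frac{\max\{1,\eta t\}}{\max\{t,1/t\}} .$$
Thus $f(t)=t$ for $t\le1$, and $f(t)=\max\{1/t,\eta\}\le1$ for $t\ge1$. We have $\delta_j\approx\prod t_m^{-1}$ and $|Q_h^*(x)+B_r|\le C\prod\max\{h/s_m,r\}$. So \eqref{Volumes} gives $\theta_j\le Cr^{-k}\delta_j\prod_mf(t_m)$. For $m>n-k$ we have $f(t_m)\le t_m\le C\sqrt h$ by \eqref{Thin}. Hence
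\begin{equation}\label{Product}
\theta_j\le C\delta_j\,\eta^{-k}\prod_{m\le n-k}f(t_m).
\end{equation}
If $rs_k\ge h$, that is $\eta t_k\ge1$, then the first $k$ factors equal $\eta$. Keeping only one further factor gives \eqref{CostB}.

We turn to \eqref{CostA}. If $\eta t_{k+1}\ge1$, then the first $k+1\le n-k$ factors in \eqref{Product} equal $\eta$, so $\theta_j\le C\eta$. Otherwise we use $f(t)\le\max\{1,\eta t\}/t$, together with $\prod_{m\le n-k}t_m^{-1}\le C\delta_jh^{k/2}$. This gives
$$\theta_j\le C\delta_j^2\prod_{m\le k}\max\Big\{\frac hr,s_m\Big\}\le C\Big(\delta_j^2V_j+\frac hr\Big).\qedhere$$
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{Choice}}]
Throughout the proof $L$ is large, so that any fixed power of $L$ is small compared with $r^{-1/8}$ and $2^{\sqrt L/16}$. We write $\theta_j=\theta_j(x,r)$.

\textbf{Step 1:} We choose $j$. Let $q_0$ be the largest integer with $4^{q_0}\le\sqrt L$. For $0\le q\le q_0$, let $I_q\subset I(r)$ be the set of integers between $(\frac54+4^{-q-1})L$ and $(\frac54+2\cdot4^{-q-1})L$. It has at least $c4^{-q}L$ elements.

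By \eqref{CostC} and Lemma \ref{Dini}, there is a constant $A\approx1$ such that
$$\min_{j\in I_q}L^{k+1}\theta_j\le A\,4^{-q(k+1)}$$
holds for $q=0$. Take the largest $q\le q_0$ for which this holds, and let $j\in I_q$ attain the minimum. Since $k\ge1$, we have $L^{k+1}\theta_j\le C16^{-q}$. If $q=q_0$, or if $\theta_j\le L^{-k-2}$, then $L^{k+1}\theta_j\le C/L$ and we are done.

Assume that neither holds. By the maximality of $q$ and \eqref{CostC}, every $j'\in I_{q+1}$ satisfies $\gamma_{j'}(x)\ge c4^{-q}/L$. Hence
$$L^{k+1}\theta_j\le C16^{-q}\le C\sum_{j'\in I_{q+1}}\gamma_{j'}(x).$$
Fix $j'\in I_{q+1}$, and let $h=2^{-j}$ and $H=2^{-j'}$. Then $H\ge2^{\sqrt L/8}h$. It remains to prove that
\begin{equation}\label{Near}
\|x'-x\|_{x,H}\le1/2 .
\end{equation}
Indeed, by Lemma \ref{Stability} each of $K_H(x)$ and $K_H(x')$ then lies in a translate of twice the other, so $\gamma_{j'}(x')\approx\gamma_{j'}(x)$.

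\textbf{Step 2:} We show that $K_h(x)$ and $K_H(x)$ have nearly the critical shape. Both $\theta_j$ and $\theta_{j'}$ are at least $L^{-2k-2}$. At each of the two heights, \eqref{CostC} therefore gives $s_k\ge cL^{-2k-2}$. Since $h/r$ and $H/r$ are at most $r^{1/4}$, \eqref{CostB} applies at both heights. With $P=L^{2k+3}$ we obtain
\begin{equation}\label{Shape}
s_k(h)\ge\frac1P,\qquad s_{n-k}(h)\ge\frac{\sqrt h}P,\qquad s_{k+1}(H)\le P\sqrt H .
\end{equation}

Let $W$ be the span of the first $k$ axes at height $H$. The set $K_H(x)-K_H(x)\subset B_C$ lies within distance $CP\sqrt H$ of $W$. It contains $K_h(x)-K_h(x)$, which in turn contains a $k$-dimensional disc $\Delta$ of radius $1/P$ centered at $0$. Since $P^2\sqrt H$ is small, the projection of $\Delta$ to $W$ contains the disc of radius $1/(2P)$ in $W$. So every point of $K_H(x)-K_H(x)$ has the same projection as some point of $CP\Delta$, and the two points are within $CP^2\sqrt H$ of each other. It follows that
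\begin{equation}\label{NormComp}
H\|z\|_{x,H}\le CPh\|z\|_{x,h}+CP^2\sqrt H\,|z|\qquad\text{for all }z\in\R^n .
\end{equation}

\textbf{Step 3:} We prove \eqref{Near}. Write $x'-x=z'+z''$ with $z'\in T_x$ and $z''\perp T_x$. By \eqref{Flat}, $z'$ has norm at most $1/4$ at every height, so $\|z''\|_{x,h}\le C$. We may assume that $z''\ne0$.

On the $(k+1)$-dimensional space $T_x\oplus\R z''$ we have $\|z\|_{x,h}\le C|z|/|z''|$. By the min-max principle, $s_{n-k}(h)\le Ch/|z''|$. So $|z''|\le CP\sqrt h$ by \eqref{Shape}. Now \eqref{NormComp} gives
$$\|z''\|_{x,H}\le CP^3\sqrt{h/H}\le CP^32^{-\sqrt L/16}\le1/4,$$
which completes the proof.
\end{proof}

\section{Examples}\label{Examples}

Here we prove Theorem \ref{Tubes}(2) and the second part of Theorem \ref{Gauge}. We use coordinates
$$(t,z,y,\xi)\in\R^k\times\R\times\R^k\times\R^{n-2k-1},$$
and we put $\alpha=1/(k+1)$. There are three steps:
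\begin{enumerate}
\item We build a subsolution $w$ that vanishes on $\{z=0,\,y=0\}$ and has prescribed growth in $z$.
\item As in \cite{M1}, we use $w$ as a barrier in a Dirichlet problem whose data come from a convex function $v(z)$.
\item We choose $v$ for each of the two theorems.
\end{enumerate}
The first two steps prove the following lemma.

\begin{lem}\label{Realize}
Let $v$ be convex on $\R$, let $S\subset[-1/4,1/4]$, and let $A>0$. Assume that for each $z_0\in S$ there are a supporting line $l$ of $v$ at $z_0$ and numbers $\epsilon_j>0$ such that
\begin{equation}\label{Separation}
\sum_{j\ge0}\epsilon_j\le A,\qquad(v-l)(z_0\pm2^{-j})\ge4^{-j}\epsilon_j^{-k-1}\quad\text{for }j\ge0 .
\end{equation}
Then there is a bounded solution to $\det D^2u=1$ in $B_1\subset\R^n$ with
$$\Sigma_k^{1/8}\supset\{|t|\le1/8\}\times S\times\{0\}\times\{|\xi|\le1/8\}.$$
\end{lem}
\begin{proof}
We may assume that $n=2k+1$, since the general case follows by adding $|\xi|^2/2$. In this proof the constants depend only on $k$ and $A$.

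\textbf{Construction of $w$:} Fix $z_0\in S$, and replace $\epsilon_j$ by $\sum_i2^{-\alpha|i-j|/2}\epsilon_i$. This preserves \eqref{Separation} with $CA$ in place of $A$. It also makes $\epsilon_{j+1}/\epsilon_j$ lie between $2^{-\alpha/2}$ and $2^{\alpha/2}$. Set
$$a_j=2^{-j},\qquad h_j=a_j^2\epsilon_j^{-k-1},\qquad b_j=h_j/\epsilon_j .$$
Then $b_0\ge c$ and $1/8\le b_{j+1}/b_j\le1/2$. The ratio of consecutive terms of the sequence $h_j/a_j$ lies between $2^{-3/2}$ and $2^{-1/2}$.

For $|t|\le1$ and $\zeta\in\R^{k+1}$, consider the convex function
$$\Phi(t,\zeta)=\Big(\sqrt{1+|t|^2+|\zeta|^2}-2\Big)_+\le\big(|\zeta|-\tfrac12\big)_+ .$$
It is smooth and locally uniformly convex in $(t,\zeta)$ where $|\zeta|\ge2$. On $\{|t|\le1,\,|z|\le2,\,|y|\le1\}$ define
$$w(t,z,y)=|y|+\sum_{j\ge0}h_j\Phi(t,\zeta_j),\qquad\zeta_j=(z/a_j,\,y/b_j).$$

We first bound $w$ from above. We have
$$0\le w\le\Big(1+\sum_j\epsilon_j\Big)|y|+|z|\sum_{a_j<2|z|}\frac{h_j}{a_j}.$$
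For $z\ne0$, let $j_0\ge0$ be the first index with $a_{j_0}\le|z|$. The last sum is at most $Ch_{j_0}/a_{j_0}$. By convexity and \eqref{Separation}, $(v-l)(z_0+z)\ge|z|h_{j_0}/a_{j_0}$. Hence
\begin{equation}\label{Below}
0\le w(t,z,y)\le C\big((v-l)(z_0+z)+|y|\big).
\end{equation}

We next bound the Hessian from below. Let $y\ne0$. We have $|\zeta_0|\le C$ and $2|\zeta_j|\le|\zeta_{j+1}|\le8|\zeta_j|$, so $2\le|\zeta_j|\le C$ for some $j$. All terms of $w$ are convex. Keeping only $|y|$ and the $j$th term, we get almost everywhere
$$D^2w\ge c\operatorname{diag}\Big(h_jI_k,\ \frac{h_j}{a_j^2},\ \frac{h_j}{b_j^2}I_k\Big)+D^2|y| .$$
The last matrix has the eigenvalue $1/|y|\ge c/b_j$ in the $k-1$ directions of the $y$ variable orthogonal to $y$. Therefore
$$\det D^2w\ge c\,h_j^k\cdot\frac{h_j}{a_j^2}\cdot\frac{h_j}{b_j^2}\cdot b_j^{1-k}=c\,\frac{h_j}{a_j^2}\,\epsilon_j^{k+1}=c .$$
Thus $M(C_1w)\ge dx$ for some constant $C_1$.

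\textbf{Construction of $u$:} The Dirichlet problem for $\det D^2u=1$ in a ball has a convex solution, continuous up to the boundary, for any continuous data. The comparison principle also holds \cite[Chapter 1]{Gut}. Let $u$ be the solution in $B_1$ with
$$u=C_2\big(v(z)+|y|\big)\quad\text{on }\partial B_1 .$$
By \eqref{Below}, if $C_2$ is large then for every $z_0\in S$ the subsolution
$$C_2\,l(z)+C_1w(t,z-z_0,y)$$
lies below $u$ on $\partial B_1$, and hence in $B_1$. So $u\ge C_2v(z_0)$ on the disc $\{z=z_0,\,y=0\}\cap B_1$. Equality holds on the boundary of this disc, so by convexity $u$ is constant on it.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Tubes}(2)}]
Let $B$ be a large dimensional constant, and set
$$\rho_a=2^{-2^{a+1}},\qquad d_a=B\,\omega(2^{-2^a})+\rho_a .$$
The hypothesis on $\omega$ gives $\sum_a2^{a(k+1)}d_a<\infty$. We use only those $a\ge a_0$, with $a_0$ so large that $d_a\le1/4$. Define
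$$S=\bigcup_a\big(\rho_a\mathbb Z\cap[-d_a,d_a]\big),\qquad v(z)=|z|^{3/2}+\sum_a2^{a(k+1)}\rho_a\sum_{q\in\rho_a\mathbb Z,\ |q|\le2d_a}|z-q| .$$
The series converges, so $v$ is a finite convex function.

Let $z_0\in\rho_a\mathbb Z\cap[-d_a,d_a]$. Take for $l$ the sum of supporting lines of the terms of $v$, using the horizontal one for $|z-z_0|$. Let $s=2^{-j}$. If $s\le d_a$, the terms with index $a$ give
$$(v-l)(z_0\pm s)\ge2^{a(k+1)}\rho_a\sum_{i\ge0}(s-i\rho_a)_+\ge c\,2^{a(k+1)}s\max\{s,\rho_a\}.$$
If $s>d_a\ge|z_0|$, the term $|z|^{3/2}$ gives $(v-l)(z_0\pm s)\ge cs^{3/2}$. So the second condition in \eqref{Separation} holds with
$$\epsilon_j=C\,2^{-\alpha j/2}+C\,2^{-a}\min\{1,2^{-j}/\rho_a\}^\alpha .$$
Since $\log_2(1/\rho_a)=2^{a+1}$, the sum of these numbers is bounded independently of $a$.

Let $u$ be the solution from Lemma \ref{Realize}. For $\rho_a\le r\le2^{-2^a}$ we have
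$$|\Sigma_k^{1/8}+B_r|\ge c(n)r^k\,\big|S+(-r/2,r/2)\big|\ge c(n)r^kd_a\ge c(n)B\,r^k\omega(r).$$
It suffices to take $B=1/c(n)$.
\end{proof}

\begin{proof}[\textbf{Proof of the second part of Theorem \ref{Gauge}}]
Normalize so that $\omega(1)=1$, and let $\omega_j=\max_{0\le i\le j}2^{(i-j)/2}\omega(2^{-i})$. Then
$$\omega_j\ge\omega(2^{-j}),\qquad2^{-1/2}\omega_j\le\omega_{j+1}\le\omega_j,\qquad\sum_j\omega_j^\alpha<\infty,$$
where the last statement holds because \eqref{Test} fails.

Let $n_j=\lfloor\log_2(1/\omega_j)\rfloor$. Let $\mu$ be the law of a random point of $[0,1]$ with independent binary digits, whose $j$th digit is $0$ if $n_j>n_{j-1}$ and is uniformly distributed otherwise. Since $n_j\le j/2$, the measure $\mu$ has no atoms. Each dyadic interval of length $2^{-j}$ has mass $0$ or $2^{n_j-j}\approx2^{-j}/\omega_j$. In particular,
\begin{equation}\label{Frostman}
\mu\big((z-r,z+r)\big)\le Cr/\omega(r)\qquad\text{for }z\in\R,\ r\le1 .
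\end{equation}

Let $m_j(z)$ be the smaller of $\mu([z-2^{-j},z])$ and $\mu([z,z+2^{-j}])$. Because $\mu$ has no atoms and $\alpha<1$, every interval $J$ satisfies
$$\int_J\mu(J\cap[z,\infty))^{-\alpha}\,d\mu(z)=\int_J\mu(J\cap(-\infty,z])^{-\alpha}\,d\mu(z)=\frac{\mu(J)^{1-\alpha}}{1-\alpha}.$$
Summing over the dyadic intervals of length $2^{-j}$ gives
$$\int\big(2^{-j}/m_j\big)^\alpha\,d\mu\le C\omega_j^\alpha .$$
So the numbers $\epsilon_j(z)=(2^{1-j}/m_{j+1}(z))^\alpha$ are summable for $\mu$-almost every $z$. Since $\mu([0,1/4])>0$, their sum is bounded on a Borel set $S\subset[0,1/4]$ with $\mu(S)>0$.

Take $v$ convex with $v''=\mu$. At $z_0\in S$ we have
$$(v-l)(z_0\pm2^{-j})\ge2^{-j-1}m_{j+1}(z_0)=4^{-j}\epsilon_j(z_0)^{-k-1},$$
so Lemma \ref{Realize} applies. Consider the product of $\mu|_S$ with Lebesgue measure in $(t,\xi)$, placed on the set from that lemma. It is a nonzero measure carried by $\Sigma_k$. By \eqref{Frostman}, it gives mass at most $C\phi(r)$ to every ball of radius $r\le1$. Hence $\HH^\phi(\Sigma_k)>0$.
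\end{proof}

\begin{rem}
Taking $\omega=(1+|\log r|)^{-k-2}$ shows that $\Sigma_k$ can have Hausdorff dimension exactly $n-k$, for every $k<n/2$. For $k=1$, the singular lines parallel to the $t$ axis in this example form a set of dimension $n-2$, so the dimension in Theorem \ref{Lines} is attained.
\end{rem}

\end{document}
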